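\documentclass[11pt,DIV=12,a4paper]{scrartcl}
\usepackage{amsmath,amsfonts,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TSP}{\mathsf{TSP}}
\newcommand{\TwoOPT}{\mathsf{2OPT}}
\DeclareMathOperator{\probab}{\mathbb{P}}
\DeclareMathOperator{\expected}{\mathbb{E}}

\title{A Short Proof of the Smoothed Approximation Ratio of the 2-Opt Heuristic for the TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 2-opt heuristic shortens a traveling salesperson tour by exchanging two edges at a time. On Euclidean instances, its local optima can exceed the optimal length by a factor that grows with the number of points.

K\"unnemann, Manthey, and Veenstra (\emph{Algorithmica}, 2025) showed that this factor is only $O(\log(1/\sigma))$, in expectation and with high probability, once the points are perturbed by Gaussian noise of standard deviation $\sigma$. Their proof compares a locally optimal and an optimal tour cell by cell on a grid.

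We give a short, elementary, and self-contained proof of their theorem, with a smaller failure probability. We bound the $k$-th longest edge of a local optimum in two ways and sum over $k$. The argument works for every norm, and it also gives a ratio of $O(\log\phi)$ in the one-step model, where the previous bound was $O(\phi^{1/d})$.
\end{abstract}

\section{2-Opt on Perturbed Instances}

In the Euclidean traveling salesperson problem (TSP), we are given $n$ points in $\real^d$ and look for a shortest closed tour through them. A common way to find a good tour is the 2-opt heuristic, which keeps exchanging two edges of the current tour for two others until no such exchange helps. The resulting tours are usually close to optimal in experiments~\cite{JM}, although there are instances with very poor local optima~\cite{CKT}.

Smoothed analysis, introduced by Spielman and Teng~\cite{ST}, measures how well such instances withstand noise. An adversary places the points in the unit cube, and each point is then displaced by a Gaussian vector of standard deviation $\sigma$. The quantity that we study is the ratio of the worst local optimum to the global optimum on the displaced points. The dimension $d$ is fixed throughout.

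\subsection{Related Results}

\paragraph{Worst case.}
Chandra, Karloff, and Tovey~\cite{CKT} proved that every local optimum is within a factor of $O(\log n)$ of the optimum, and that its length is $O(n^{1-1/d})$ if the points lie in the unit cube. They also constructed planar instances with ratio $\Omega(\log n/\log\log n)$. Brodowsky, Hougardy, and Zhong~\cite{BHZ} showed that this is the right order in the plane.

The upper bounds of Chandra et al.\ rest on the fact that long edges of similar direction have starting points that are far apart. In the literature on spanners, this is called the \emph{gap property}~\cite{CDNS,NS}. Smid~\cite{Smid} applied a variant of it to 2-opt in doubling metrics.

\paragraph{Smoothed analysis.}
Englert, R\"oglin, and V\"ocking~\cite{ERV} studied the \emph{one-step model}, in which the points are drawn independently from densities on $[0,1]^d$ that are bounded by $\phi$. They showed that the optimal tour has length $\Omega(\phi^{-1/d}n^{1-1/d})$ with high probability and deduced a ratio of $O(\phi^{1/d})$. The corresponding bound for Gaussian noise is $O(1/\sigma)$.

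K\"unnemann, Manthey, and Veenstra~\cite[Theorem~4.11]{KMV}, in a result first presented by K\"unnemann and Manthey~\cite{KM}, reduced this to $O(\log(1/\sigma))$. To our knowledge, theirs is the only earlier proof. It pays $O(1)$ times the optimum for each dyadic range of edge lengths between $\sigma$ and $1$. For the shorter edges, it cuts space into cells of side length $\sigma$, estimates the conditional densities in each cell, localizes the optimal tour with the boundary functional, and sorts the cells into three kinds, one of which is charged to other cells. Points far from the cube need two further multi-scale estimates. The authors ask whether their bound extends to the one-step model, and they conjecture that it extends to other metrics.

The same paper contains a nearly matching lower bound and bounds on the running-time (for the latter, see also Manthey and van Rhijn~\cite{MvR}). We do not revisit these.

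\subsection{Our Contribution}

We prove the $O(\log(1/\sigma))$ bound for all $d\ge2$ and all $\sigma\le1$ (Theorem~\ref{thm:main}). The proof needs no grid, no boundary functional, and no charging scheme, and it uses none of the results above as a black box. Its only probabilistic tools are Markov's inequality and the union bound. Table~\ref{tab:results} compares the statements.

\begin{table}[t]
\centering
\begin{tabular}{@{}llll@{}} \toprule
& model & ratio & failure probability \\ \midrule
Englert et al.~\cite{ERV} & one-step & $O(\phi^{1/d})$ & $\exp(-\Omega(n))$ \\
K\"unnemann et al.~\cite{KMV} & Gaussian & $O(\log(1/\sigma))$ & $\exp(-\Omega(n^{1/2-\eps}))$ \\ \midrule
Theorem~\ref{thm:main} & Gaussian & $O(\log(1/\sigma))$ & $\exp(-\Omega(n^{2/3}))$ \\
Theorem~\ref{thm:onestep} & one-step & $O(\log\phi)$ & $\exp(-\Omega(n))$ \\ \bottomrule
\end{tabular}
\caption{Bounds on the approximation ratio. Each of them also holds in expectation. Here and in the introduction, $O(\log x)$ stands for $O(1+\log x)$.}
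\label{tab:results}
\end{table}

\paragraph{Idea of the proof.}
Suppose for the moment that the perturbed points stay in the cube, and let $\TSP$ be the optimal tour length. By the gap property, the $k$-th longest edge of a local optimum has length both $O(k^{-1/d})$ and $O(\TSP/k)$. We use the first bound for $k\le m$ and the second for $k>m$. This gives a total length of
\[
  O\bigl(m^{1-1/d}+(1+\log(n/m))\cdot\TSP\bigr).
\]
For $m=\sigma^2n$, the first term is at most $\sigma n^{1-1/d}$, which is $O(\TSP)$ with high probability, and the logarithm is $2\log(1/\sigma)$. There is enough slack to absorb the Gaussian tails: they cost a factor of $(n/k)^{1/3}$ in the first bound, and we compensate by taking $m=\sigma^6n$.

\paragraph{Origin of the ingredients.}
The separation argument in Lemma~\ref{lem:gap} and the two ways of counting separated points in Lemma~\ref{lem:packing} are adapted from Chandra et al.~\cite{CKT} and the work on the gap property~\cite{CDNS,NS}. Lemma~\ref{lem:opt} is the lower bound of Englert et al.~\cite{ERV}, which we prove by a standard first-moment computation. What we add is the combination of the two counts by splitting at rank $m$, together with the treatment of outliers that fits this split.

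\section{Tours and Perturbation Models}

\subsection{2-Optimal Tours}

Let $X\subseteq\real^d$ consist of $n\ge3$ distinct points, where $d\ge2$, and let $\|\cdot\|$ be the Euclidean norm. All hidden constants depend only on $d$, unless stated otherwise.

We regard a tour as a directed cycle and call $a$ the \emph{tail} of the edge $(a,b)$. A tour is \emph{2-optimal} if any two of its edges $(a,b)$ and $(a',b')$ satisfy
\begin{equation}\label{eq:2opt}
  \|a-b\|+\|a'-b'\|\le\|a-a'\|+\|b-b'\|.
\end{equation}
For consecutive edges, the two sides coincide. For all other pairs, \eqref{eq:2opt} says that exchanging them does not shorten the tour. We write $\TSP(X)$ for the length of a shortest tour and $\TwoOPT(X)$ for the length of a longest 2-optimal tour.

\subsection{Perturbation Models}

In the \emph{Gaussian model}, we fix arbitrary $x_1,\dots,x_n\in[0,1]^d$ and $0<\sigma\le1$. The instance $X$ consists of the points $X_i=x_i+Z_i$, where $Z_1,\dots,Z_n$ are independent Gaussian vectors with mean $0$ and covariance matrix $\sigma^2I_d$. The density of each $X_i$ is at most $(2\pi\sigma^2)^{-d/2}\le\sigma^{-d}$.

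In the \emph{one-step model}, $X_1,\dots,X_n$ are independent and have arbitrary densities $f_1,\dots,f_n\colon[0,1]^d\to[0,\phi]$, where necessarily $\phi\ge1$. In both models, the points are almost surely distinct.

\section{Analysis of the Approximation Ratio}

\subsection{Probabilistic Preparation}

We need two properties of a perturbed instance. The first is that few points are far from the origin. We call $X$ \emph{$R$-confined} if, for every $k\in\{1,\dots,n\}$, fewer than $k$ points of $X$ have norm greater than $R\cdot(n/k)^{1/3}$.

\begin{lemma}\label{lem:confined}
Let $R=\sqrt d+2\sqrt{d+4}$. In the Gaussian model, $X$ is $R$-confined with probability at least $1-n\exp(-n^{2/3})$.
\end{lemma}

\begin{proof}
Fix $k$, and let $t=(n/k)^{1/3}\ge1$. Since $\|x_i\|\le\sqrt d$, the event $\|X_i\|>Rt$ implies $\|Z_i\|^2/4>(d+4)t^2$. We have $\expected\exp(\|Z_i\|^2/4)=(1-\sigma^2/2)^{-d/2}\le2^{d/2}$. By Markov's inequality, the event therefore has probability at most $2^{d/2}e^{-(d+4)t^2}$. There are $\binom nk\le(et^3)^k$ sets of $k$ indices, so the probability that it occurs for at least $k$ points is at most
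\[
  \Bigl(et^3\cdot2^{d/2}e^{-(d+4)t^2}\Bigr)^k\le e^{-kt^2}\le\exp(-n^{2/3}).
\]
Here we used $e\le e^{t^2}$, $t^3\le e^{2t^2}$, and $2^{d/2}\le e^{dt^2}$. A union bound over $k$ finishes the proof.
\end{proof}

The second property is that no tour is very short.

\begin{lemma}\label{lem:opt}
There is a constant $c=c(d)>0$ such that the following holds. If $X_1,\dots,X_n\in\real^d$ are independent with densities bounded by $\phi$, then $\TSP(X)\ge c\,\phi^{-1/d}n^{1-1/d}$ with probability at least $1-e^{1-n}$.
\end{lemma}

\begin{proof}
Let $\kappa=\int_{\real^d}e^{-\|z\|}\,\mathrm dz$ and $\lambda=(e^2\kappa\phi n)^{1/d}$. For every $i$ and every $y\in\real^d$,
\[
  \expected e^{-\lambda\|X_i-y\|}\le\phi\int_{\real^d}e^{-\lambda\|z\|}\,\mathrm dz=\frac{\kappa\phi}{\lambda^d}=\frac1{e^2n}.
\]
Fix an order of the indices that starts with $1$, and let $L$ be the length of the path that visits the points in this order. Integrating out the points one at a time, beginning with the last, gives $\expected e^{-\lambda L}\le(e^2n)^{1-n}$. By Markov's inequality,
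\[
  \probab\bigl(L\le(n-1)/\lambda\bigr)\le e^{n-1}(e^2n)^{1-n}=(en)^{1-n}.
\]
There are at most $n^{n-1}$ such orders, and every tour contains one of these paths. Hence, with probability at least $1-e^{1-n}$, every tour is longer than $(n-1)/\lambda\ge n/(2\lambda)$. This is the claim with $c=\frac12(e^2\kappa)^{-1/d}$.
\end{proof}

\subsection{Length of 2-Optimal Tours in Confined Instances}

This section is deterministic. For $2\le k\le n$, let $s_k$ be the largest number $r$ such that $X$ contains $k$ points with pairwise distances at least $r$. These numbers control the length of every 2-optimal tour.

\begin{lemma}\label{lem:gap}
There is a constant $K=K(d)$ such that $\TwoOPT(X)\le K\cdot\bigl(\TSP(X)+2\sum_{k=2}^ns_k\bigr)$.
\end{lemma}

\begin{proof}
By compactness, the unit sphere can be partitioned into finitely many sets of diameter at most $1$. Let $K$ be their number. We divide the edges $(a,b)$ of a 2-optimal tour into $K$ classes according to the set that contains $(b-a)/\|b-a\|$.

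Consider two edges $(a,b)$ and $(a',b')$ of the same class, with lengths $\ell\ge\ell'$ and unit directions $u$ and $u'$. Since $b-b'=(a-a')+(\ell-\ell')u+\ell'(u-u')$ and $\|u-u'\|\le1$, we have $\|b-b'\|\le\|a-a'\|+\ell$. Now \eqref{eq:2opt} gives $\ell+\ell'\le2\|a-a'\|+\ell$, that is, $\|a-a'\|\ge\ell'/2$.

Let $\ell_1\ge\ell_2\ge\cdots$ be the edge lengths in one class. For $k\ge2$, the tails of the first $k$ edges have pairwise distances at least $\ell_k/2$, so $\ell_k\le2s_k$. Also $\ell_1\le\TSP(X)$ by the triangle inequality. We sum over $k$ and over the classes.
\end{proof}

Separated points need room both along an optimal tour and in space. This gives two bounds for $s_k$.

\begin{lemma}\label{lem:packing}
Let $2\le k\le n$.
\begin{enumerate}
\item[(a)] We have $s_k\le\TSP(X)/k$.
\item[(b)] If $X$ is $R$-confined, then $s_k\le8R\,n^{1/3}k^{-1/3-1/d}$.
\end{enumerate}
\end{lemma}

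\begin{proof}
Choose $k$ points of $X$ with pairwise distances at least $s_k$. They cut an optimal tour into $k$ paths, each of length at least $s_k$. This proves (a).

For (b), let $\rho=R\cdot(2n/k)^{1/3}$. By confinement, applied with $\lceil k/2\rceil$, fewer than $k/2$ points of $X$ have norm greater than $\rho$. Thus more than $k/2$ of the chosen points, and in particular at least two, have norm at most $\rho$. It follows that $s_k\le2\rho$. The open balls of radius $s_k/2$ around these points are therefore contained in the ball of radius $2\rho$ around the origin. They are disjoint, so comparing volumes gives $(k/2)\cdot(s_k/2)^d\le(2\rho)^d$. Hence $s_k\le4\rho\cdot(2/k)^{1/d}$, and (b) follows from $2^{1/3+1/d}\le2$.
\end{proof}

We now use (b) for small $k$ and (a) for large $k$.

\begin{lemma}\label{lem:split}
If $X$ is $R$-confined and $0<\tau\le1$, then
\[
  \TwoOPT(X)\le K\cdot\Bigl(\bigl(3+12\ln(1/\tau)\bigr)\cdot\TSP(X)+96R\,\tau n^{1-1/d}\Bigr).
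\]
\end{lemma}

\begin{proof}
Let $m=\tau^6n$, which need not be an integer, and let $\beta=\frac23-\frac1d\in[\frac16,\frac23)$. By Lemma~\ref{lem:packing}(b),
\[
  \sum_{2\le k\le m}s_k\le8Rn^{1/3}\int_0^mx^{\beta-1}\,\mathrm dx
  =\frac{8R}{\beta}\,\tau^{6\beta}n^{1-1/d}\le48R\,\tau n^{1-1/d}.
\]
By Lemma~\ref{lem:packing}(a), the remaining $s_k$ add up to at most
\[
  \TSP(X)\sum_{m<k\le n}\frac1k\le\bigl(1+\ln(n/m)\bigr)\cdot\TSP(X)=\bigl(1+6\ln(1/\tau)\bigr)\cdot\TSP(X).
\]
We insert both estimates into Lemma~\ref{lem:gap}.
\end{proof}

\subsection{Upper Bound under Gaussian Noise}

We can now prove the theorem of K\"unnemann et al.~\cite[Theorem~4.11]{KMV}. Their statement has $\exp(-\Omega(n^{1/2-\eps}))$ as the failure probability. We write $1+\log(1/\sigma)$ for their $\log(1/\sigma)$ so that the bound remains meaningful for $\sigma$ close to $1$.

\begin{theorem}\label{thm:main}
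Let $X$ be obtained by perturbing $n$ arbitrary points of $[0,1]^d$ by independent Gaussians of standard deviation $\sigma\le1$. With probability $1-\exp(-\Omega(n^{2/3}))$, we have $\TwoOPT(X)=O(1+\log(1/\sigma))\cdot\TSP(X)$. Moreover,
\[
  \expected\left(\frac{\TwoOPT(X)}{\TSP(X)}\right)=O\bigl(1+\log(1/\sigma)\bigr).
\]
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:confined} and, with $\phi=\sigma^{-d}$, Lemma~\ref{lem:opt}. Except with probability at most $q=n\exp(-n^{2/3})+e^{1-n}=\exp(-\Omega(n^{2/3}))$, the set $X$ is $R$-confined and satisfies $\sigma n^{1-1/d}\le\TSP(X)/c$. In this case, Lemma~\ref{lem:split} with $\tau=\sigma$ gives
\[
  \frac{\TwoOPT(X)}{\TSP(X)}\le K\cdot\bigl(3+12\ln(1/\sigma)+96R/c\bigr),
\]
where $K$, $R$, and $c$ depend only on $d$. This is the first claim.

For every $X$, Lemmas~\ref{lem:gap} and~\ref{lem:packing}(a) bound the ratio by $K(1+2\ln n)$. The exceptional event thus adds at most $qK(1+2\ln n)=O(1)$ to the expectation.
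\end{proof}

\subsection{One-Step Model and Other Norms}

The proof used the Gaussian distribution only through confinement and the bound on the density. It therefore also answers the question of K\"unnemann et al.\ about the one-step model.

\begin{theorem}\label{thm:onestep}
In the one-step model, $\TwoOPT(X)/\TSP(X)=O(1+\log\phi)$ holds with probability at least $1-e^{1-n}$ and in expectation.
\end{theorem}

\begin{proof}
Every subset of $[0,1]^d$ is $\sqrt d$-confined. By Lemma~\ref{lem:opt}, we have $\phi^{-1/d}n^{1-1/d}\le\TSP(X)/c$ with probability at least $1-e^{1-n}$. Lemma~\ref{lem:split} with $\tau=\phi^{-1/d}$ then gives the bound. The exceptional event adds at most $e^{1-n}K(1+2\ln n)=O(1)$ to the expectation.
\end{proof}

Both theorems remain true if distances are measured in an arbitrary norm on $\real^d$, with constants that also depend on the norm. The proofs of Lemmas~\ref{lem:opt} to~\ref{lem:split} apply word for word to any norm. If the norm is at most $A$ times the Euclidean norm, then a set that is $R$-confined for the Euclidean norm is $AR$-confined for the new one, so confinement carries over as well.

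\section{Concluding Remarks}

\paragraph{Role of the unperturbed points.}
K\"unnemann et al.\ observed that an upper bound on $\TwoOPT(X)$ and a lower bound on $\TSP(X)$, each taken over all instances, cannot give a ratio better than $O(1/\sigma)$. Lemma~\ref{lem:split} avoids this obstacle because it compares the two lengths on the same point set. For this comparison, nothing needs to be known about the unperturbed points except that they lie in the cube.

\paragraph{Tightness.}
A gap of a factor $\log\log(1/\sigma)$ remains between Theorem~\ref{thm:main} and the lower bound of K\"unnemann et al.~\cite{KMV}. In the plane, it is natural to ask whether the argument of Brodowsky et al.~\cite{BHZ} can be combined with a split like that of Lemma~\ref{lem:split} to close it. We leave this open.

\end{document}
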